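\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{The Domination Number of Plane Triangulations with Maximum Degree 6}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
King and Pelsmajer proved that a large $n$-vertex plane triangulation with maximum degree 6 has a dominating set of size at most $n/4$, and Liu and Pelsmajer lowered the bound to $n/6+O(1)$. We show that the domination number of such a graph equals its independent domination number and is $\delta n+O(\sqrt n)$, where $\delta=1/7$ unless the graph has a long tube, and then $\delta$ depends only on the type of the tube. Exactly six types have $\delta=1/6$. The next two values of $\delta$ are $9/56$ and $4/25$.
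\end{abstract}

\section{Introduction}

A set of vertices $D$ {\em dominates} a graph $G$ if every vertex outside $D$ has a neighbor in $D$. The least size of a dominating set is the {\em domination number} $\gamma(G)$, and the least size of an independent dominating set is denoted $i(G)$. Matheson and Tarjan~\cite{MT} showed in 1996 that $\gamma(G)\le n/3$ for $n$-vertex triangulated discs, and they proposed a stronger bound for plane triangulations.

\begin{conjecture}{\rm\cite{MT}}\label{conj}
Every plane triangulation with sufficiently large order $n$ satisfies $\gamma(G)\le n/4$.
\end{conjecture}

For general triangulations, \v{S}pacapan~\cite{Sp} obtained $17n/53$ when $n>6$, and Christiansen, Rotenberg, and Rutschmann~\cite{CRR} obtained $2n/7$ when $n>10$. King and Pelsmajer~\cite{KP} proved Conjecture~\ref{conj} for maximum degree 6. Liu and Pelsmajer~\cite{LP} then proved $\gamma(G)\le n/6+1.05\times10^7$ for this class. The coefficient $1/6$ is attained by a chain of nested triangles~\cite{KP}, while counting gives only $\gamma(G)\ge n/7$. These results leave open where a given graph lies between $n/7$ and $n/6$, and which graphs reach the upper end.

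Independent domination is harder in general; see Botler, Fernandes, and Guti\'errez~\cite{BFG}. However, Brinkmann and Van Overberghe~\cite{BV} recently observed that $i(G)=\gamma(G)$ seems to hold for triangulations with maximum degree 6, based on computations up to 85 vertices.

To state our results, let $G_\infty$ be the triangular grid generated by unit vectors $e_1,e_2$ at an angle of $60^\circ$. Given integers $a\ge b\ge0$ with $a+b\ge3$, identify vertices of $G_\infty$ that differ by a multiple of $ae_1+be_2$. This produces an infinite 6-regular cylinder $Z(a,b)$ with circumference $\sqrt{a^2+ab+b^2}$. Let $\delta(a,b)$ be the infimum of the densities of its periodic dominating sets. A {\em tube of type $(a,b)$} in $G$ is a maximal segment of $Z(a,b)$ whose distance from the vertices of degree other than 6 is at least four times its circumference; Section~\ref{S:defs} gives the precise definition. All constants hidden by $O(\cdot)$ are absolute.

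\begin{theorem}\label{T:main}
Let $G$ be an $n$-vertex plane triangulation with maximum degree at most $6$. Then $i(G)=\gamma(G)$, and one of the following holds.
\begin{enumerate}
\item[(i)] $G$ has no tube, and $\gamma(G)=n/7+O(\sqrt n)$.
\item[(ii)] $G$ has exactly one tube. Its type $(a,b)$ satisfies $a+b=O(\sqrt n)$, and $\gamma(G)=\delta(a,b)\,n+O(a+b)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:density}
The densities $\delta(a,b)$ satisfy the following.
\begin{enumerate}
\item[(i)] $\delta(a,b)=1/6$ for the types $(3,0)$, $(4,0)$, $(6,0)$, $(3,1)$, $(2,2)$, $(3,3)$.
\item[(ii)] $\delta(8,0)=9/56$ and $\delta(5,0)=4/25$.
\item[(iii)] $\delta(a,b)\le4/25$ for every other type.
\item[(iv)] If $7$ divides $a^2+ab+b^2$, then $\delta(a,b)=1/7$. Otherwise, with $\ell=\sqrt{a^2+ab+b^2}$,
\[ \frac17+\frac1{126\,\ell}\ \le\ \delta(a,b)\ \le\ \frac17+\frac1{2\ell}. \]
\end{enumerate}
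\end{theorem}

Call the six types in (i), together with $(8,0)$, {\em exceptional}.

\begin{corollary}\label{C:main}
There is a constant $C$ such that every $n$-vertex plane triangulation with maximum degree at most $6$ and no tube of exceptional type has an independent dominating set of size at most $4n/25+C$. The coefficient $4/25$ is best possible.
\end{corollary}

Thus the coefficient $1/6$ is needed for six explicit kinds of tube and for no other graphs in the class. Sections~\ref{S:defs} and~\ref{S:proof} prove Theorem~\ref{T:main}, and Section~\ref{S:density} proves Theorem~\ref{T:density} and Corollary~\ref{C:main}. Section~\ref{S:extend} allows other degrees and other surfaces, and says what remains open. We begin with an outline.

\section{Sketch of the proof}

The equality $i(G)=\gamma(G)$ comes from an exchange argument, in the spirit of Allan and Laskar's proof for claw-free graphs~\cite{AL}. We take a minimum dominating set with two adjacent vertices. If neither can be moved by itself, then their surroundings are so restricted that both can be moved together.

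For the size of $\gamma(G)$, we make every face an equilateral triangle, as Thurston does in~\cite{Th}. The resulting surface is flat away from the set $U$ of vertices with degree other than 6. A vertex at distance $d$ from $U$ either lies in a tube or is the center of a flat disc of radius $d/20$. (Dichotomies of this kind are standard for flat surfaces; see Masur and Smillie~\cite{MS}.) We cover almost all of $G$ by tubes and such discs. Following King and Pelsmajer~\cite{KP}, we copy a dominating set of density $1/7$ from $G_\infty$ to the flat parts. On a tube we use a nearly optimal dominating set of its cylinder. Only the boundaries of the pieces cause errors, and comparing areas shows that their total length is $O(\sqrt n)$.

It remains to estimate $\delta(a,b)$. Liu and Pelsmajer~\cite{LP} needed patterns of density $1/6$ on narrow cylinders, and we must do better whenever that is possible. A linear map from $G_\infty$ to $\Z$ gives density at most $4/25$ for all but eleven types. Five explicit patterns supply the missing upper bounds, and short discharging arguments give the lower bounds.

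\section{Definitions and preliminaries}\label{S:defs}

All graphs are simple. We write $N[v]$ for the closed neighborhood of $v$. The {\em link} of a vertex in a triangulation is the cycle formed by its neighbors in their cyclic order.

A symmetry of $G_\infty$ takes any nonzero lattice vector $c$ to a vector $ae_1+be_2$ with $a\ge b\ge0$, and we call $(a,b)$ the {\em type} of $c$. A vertex set in $G_\infty$ is {\em periodic} if it is invariant under two independent translations. Periodic dominating sets of $Z(a,b)$ correspond to periodic dominating sets of $G_\infty$ that are invariant under a vector of type $(a,b)$. By averaging, if a periodic set has density $\rho$ and $X$ is a finite vertex set, then some translate of the periodic set contains at most $\rho|X|$ vertices of $X$.

\begin{lemma}\label{L:linear}
If $N$ is a nonzero number in the list
\[ |a-2b|,\quad 2a-b,\quad a+3b,\quad 3a+b,\quad 2a+3b,\quad 3a+2b, \]
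then $\delta(a,b)\le\lceil N/7\rceil/N$. In particular, $1/7\le\delta(a,b)\le1/7+1/(2\ell)$, where $\ell=\sqrt{a^2+ab+b^2}$. If $7$ divides $a^2+ab+b^2$, then $\delta(a,b)=1/7$.
\end{lemma}

\proof
Let $\psi$ be a linear map from the lattice to $\Z$ for which $(\psi(e_1),\psi(e_2))$ is one of $(1,-2)$, $(2,-1)$, $(1,3)$, $(3,1)$, $(2,3)$, $(3,2)$. It sends the six unit vectors $\pm e_1,\pm e_2,\pm(e_1-e_2)$ onto $\pm1,\pm2,\pm3$. Hence $\psi^{-1}(S)$ dominates $G_\infty$ whenever $S\subseteq\Z$ meets every interval of seven integers. If $N=|\psi(ae_1+be_2)|>0$, we can take $S$ to have period $N$ and $\lceil N/7\rceil$ elements per period. This proves the first claim.

The choice $N=3a+2b\ge2\ell$ gives the general upper bound. The lower bound holds because $Z(a,b)$ is 6-regular. Finally, $(a-2b)(a+3b)\equiv a^2+ab+b^2\pmod 7$. If this is zero, then $S=7\Z$ works with the first or third choice of $\psi$.
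\qed

For use in Section~\ref{S:extend}, the rest of this section is more general than Theorem~\ref{T:main} requires. Let $G$ be an $n$-vertex triangulation of a closed connected orientable surface $\Sigma$, with $n\ge4$. Make each face an equilateral triangle of side 1. All distances now refer to this metric. Let $U$ be the set of vertices with degree other than 6, or an arbitrary single vertex if $G$ is 6-regular. Let $\tau=\sum_{u\in U}\deg(u)$, and let $d(p)$ be the distance from a point $p$ to $U$.

Every point $p$ is joined to $U$ by a straight segment of length $d(p)$, and the total angle at $U$ is $\pi\tau/3$. Therefore
\begin{equation}\label{E:area}
\text{the set of points with $d(p)\le s$ has area at most $\pi\tau s^2/6$.}
\end{equation}
The open balls of radius $1/2$ about the vertices are disjoint and have area at least $\pi/8$. So for $s\ge1$ there are $O(\tau s^2)$ vertices with $d(v)\le s$.

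For $p\notin U$, following straight segments from $p$ defines a map $E_p$ from an open plane disc $B$ of radius $d(p)$ to $\Sigma-U$. It is an orientation-preserving local isometry, and we position $B$ so that $E_p$ carries $G_\infty$ to $G$. Suppose that $E_p(x)=E_p(y)$ with $x\ne y$. Then some orientation-preserving symmetry $\varphi$ of $G_\infty$ satisfies $\varphi(x)=y$ and $E_p\circ\varphi=E_p$ near $x$. The identity extends to the convex set $B\cap\varphi^{-1}(B)$. Since $E_p$ is locally injective, $\varphi$ has no fixed point in $B$. The same reasoning applies with a strip in place of $B$.

A {\em closed geodesic} is a smoothly closed straight curve in $\Sigma-U$, traversed once. It is {\em remote} if its distance from $U$ exceeds three times its length. If a remote closed geodesic passes through $p$, then the symmetry $\varphi$ that joins its two ends in $B$ is a translation. So the geodesic unrolls to a lattice vector $c$, whose type is the {\em type} of the geodesic. This type has $a+b\ge3$, since otherwise $G$ would have a loop or parallel edges. We picture the cylinder $\R^2/\Z c$ with $c$ horizontal.

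\begin{lemma}\label{L:tube}
Let $\Gamma$ be a remote closed geodesic with vector $c$ and length $\ell$. There is a local isometry $F$ from a band $0<h<H$ of $\R^2/\Z c$ to $\Sigma-U$, taking a horizontal circle to $\Gamma$, such that
\begin{enumerate}
\item[(a)] the image of the circle at height $h$ has distance $\min(h,H-h)$ from $U$;
\item[(b)] $F$ is injective on the middle part $3\ell<h<H-3\ell$.
\end{enumerate}
The images of the middle parts for two remote geodesics are equal or disjoint.
\end{lemma}

\proof
We first show that remote geodesics, distinct or not, never cross transversally. Suppose that two cross at $p$, with vectors $c,c'$ such that $|c|\ge|c'|$. Then $d(p)>3|c|$, so $E_p$ is defined near the parallelogram spanned by $c$ and $c'$ at the center of $B$, and it is invariant under both translations there. The image of this parallelogram is therefore open as well as compact. It must be all of $\Sigma$, but it misses $U$, a contradiction.

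Now move $\Gamma$ parallel to itself in both directions until it meets $U$. This defines $F$. A path that starts at height $h$ and is shorter than the distance to the ends of the band lifts to the band, so it avoids $U$. Because $d$ is bounded, the band has finite height, and (a) follows.

Suppose that $F$ identifies two points of the middle part. Lift $F$ to a strip in the plane and let $\varphi$ be the corresponding symmetry. By the first paragraph, $\varphi$ takes horizontal lines to horizontal lines, so it is a half-turn or a translation. A half-turn would have its center in the strip, which is impossible. A translation that changes heights would extend $F$ periodically to the whole cylinder, so that $U$ would never be met. A horizontal translation must be a multiple of $c$, because $\Gamma$ is traversed once. This proves (b).

If two middle parts meet, then a geodesic of one meets a geodesic of the other. They do not cross transversally, so they coincide and generate the same band.
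\qed

When $H\ge8\ell$, the image of $4\ell\le h\le H-4\ell$ is a {\em tube} $T$. Its {\em circumference} is $\ell$, its {\em type} $(a,b)$ is that of $c$, and its {\em collar} is the image of $3\ell<h<4\ell$. Write $n(T)$ for the number of vertices in $T$, and put $\delta(T)=\delta(a,b)$. By Lemma~\ref{L:tube}, all tubes and collars are pairwise disjoint.

\begin{lemma}\label{L:disc}
If $p\notin U$ lies in no tube, then $E_p$ is injective on the closed disc of radius $r=d(p)/20$ about the center of $B$.
\end{lemma}

\proof
Otherwise we obtain a symmetry $\varphi$ that moves a point $x$ of this disc by at most $2r$. A rotation of $G_\infty$ turns by at least $60^\circ$, so its center would be within $2r$ of $x$ and hence in $B$. Therefore $\varphi$ is a translation, and $p$ lies on a closed geodesic of length $\ell\le2r$. This geodesic has distance at least $20r-\ell/2\ge4\ell$ from $U$, so it lies in a tube.
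\qed

We now choose discs greedily. As long as some vertex $v$ with $d(v)\ge20$ lies outside all tubes and all discs chosen so far, take such a vertex with $d(v)$ largest. Choose the closed disc of radius $d(v)/20$ about it, which is flat and embedded by Lemma~\ref{L:disc}. The radii never increase, so the concentric discs of half the radius are pairwise disjoint.

The {\em size} of a tube is its circumference, and the {\em size} of a chosen disc is its radius. Let $\sigma$ be $\tau$ plus the sum of the sizes of all tubes and chosen discs.

\begin{lemma}\label{L:sizes}
If $\tau=O(n)$, then $\sigma=O(\sqrt{n\tau})$. Also, for $S\ge1$, the sizes that are at most $S$ have sum $O(\tau S)$.
\end{lemma}

\proof
Assign to each tube its collar, and to each disc the concentric disc of half the radius. An object of size $s$ receives a region of area at least $s^2/2$ that lies within distance $21s$ of $U$. No point is in more than two of these regions. By~(\ref{E:area}), there are $O(\tau)$ objects with size in $[s,2s)$. When $\tau=O(n)$, the area of $\Sigma$ is $O(n)$, so there are also $O(n/s^2)$ of them. Every size is at least 1. Summing over $s=1,2,4,\ldots$ gives both claims; for the first, use the bound $O(\tau)$ when $s\le\sqrt{n/\tau}$ and the bound $O(n/s^2)$ afterwards.
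\qed

\begin{lemma}\label{L:estimate}
With the sum taken over all tubes,
\[ \gamma(G)=\frac n7+\sum_T\Big(\delta(T)-\frac17\Big)\,n(T)+O(\sigma). \]
\end{lemma}

\proof
Let $Y$ consist of the vertices with $d(v)<20$, together with the endpoints of all edges that meet the boundary of a tube or of a chosen disc. The boundary of an object of size $s$ meets $O(s)$ edges, as one sees by unrolling it in $G_\infty$. Hence $|Y|=O(\sigma)$.

For the upper bound, form disjoint vertex sets called {\em pieces}. The vertices in each tube form a piece. The vertices in each chosen disc that lie in no tube and no earlier disc also form a piece. Each vertex $v\notin Y$ lies in a piece. The edges at $v$ meet no boundary, so $N[v]$ lies in that piece and is a copy of a closed neighborhood in the corresponding cylinder or in $G_\infty$.

In a piece $X$ that comes from a disc, select the vertices of a translate of a dominating set of $G_\infty$ with density $1/7$. We can arrange to select at most $|X|/7$ vertices. In a tube $T$, use a periodic dominating set of its cylinder with density close enough to $\delta(T)$, translated so that at most $\delta(T)n(T)+1$ vertices are selected. The selected vertices and $Y$ together dominate $G$.

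For the lower bound, let $D$ dominate $G$. View a tube $T$ of circumference $\ell$ and height $h$ as a band in its cylinder. Choose a lattice vector whose height lies in $(h,h+1]$, and translate the band and $D\cap T$ by all multiples of it. Add all vertices within distance 2 of the boundaries of these bands, which is $O(\ell)$ vertices per period. The result is a periodic dominating set, and one period of the cylinder has at least $n(T)$ vertices. Hence $|D\cap T|\ge\delta(T)n(T)-O(\ell)$.

Only $O(\sigma)$ vertices outside the tubes are dominated by vertices of $U$ or by vertices in tubes. The rest are dominated by vertices of degree 6 outside the tubes. So $D$ has at least $\frac17\big(n-\sum_Tn(T)\big)-O(\sigma)$ vertices outside the tubes. Adding these bounds finishes the proof.
\qed

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Let $G$ be a plane triangulation with maximum degree at most 6. We may assume that $n\ge4$.

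\begin{lemma}\label{L:independent}
$i(G)=\gamma(G)$.
\end{lemma}

\proof
Choose a minimum dominating set $D$ that induces as few edges as possible, and suppose that it induces an edge $uv$. Let $s$ and $t$ be the third vertices of the two faces at $uv$. For $x\in D$, let $P(x)$ be the set of vertices $z$ with $N[z]\cap D=\{x\}$. This set is nonempty because $D$ is minimal.

None of $v,u,s,t$ is in $P(v)$, so $P(v)$ lies in the rest of the link of $v$, which is a path with at most three vertices. If some $z\in P(v)$ dominated $P(v)$, then replacing $v$ by $z$ would give a dominating set with fewer edges. It follows that $v$ has degree 6, with link $u,s,p,m,q,t$, where $P(v)=\{p,q\}$ and $p,q$ are nonadjacent. In the same way, $u$ has link $v,s,p',m',q',t$, where $P(u)=\{p',q'\}$ and $p',q'$ are nonadjacent. The vertices $p,q,p',q'$ are distinct.

Put $D_0=D-\{u,v\}$. No vertex of $D_0$ dominates any of $p,q,p',q'$. The link of $s$ contains the path $p',u,v,p$ and at most two other vertices, each consecutive on the link with $p$ or $p'$. Hence $D_0$ does not dominate $s$, and likewise it does not dominate $t$. We will find two nonadjacent vertices among $s,t,q$ that extend $D_0$ to a dominating set. This set has fewer edges than $D$, a contradiction.

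Suppose first that $m\ne m'$. The vertex $m$ is not $p'$ or $q'$, since it is adjacent to $v$. So $m$ is not on the link of $u$. As $m\notin P(v)$, it is dominated by $D_0$. The same holds for $m'$. Every other vertex of $N[u]\cup N[v]$ is dominated by $s$ or $t$, so $D_0\cup\{s,t\}$ dominates $G$.

If $s$ and $t$ were adjacent, then $t$ would be consecutive with $p$ or $p'$ on the link of $s$, and by symmetry we may assume that $s,p,t$ bound a face. The link of $t$ then contains the path $q',u,v,q$ and the edge $sp$. These six vertices make up the whole link, so $p$ is adjacent to $q$ or $q'$. But $p$ and $q$ are nonadjacent, and the triangle $vst$ separates $p$ from $u$ and its neighbor $q'$. Hence $s$ and $t$ are nonadjacent.

Suppose now that $m=m'$. The triangle $uvm$ separates $\{s,p,p'\}$ from $\{t,q,q'\}$. The link of $m$ contains the paths $p,v,q$ and $p',u,q'$, which account for all its vertices. So $q$ is adjacent to $p'$ or $q'$, and by the separation it is adjacent to $q'$. Now $s$ dominates $s,u,v,p,p'$, and $q$ dominates $q,t,m,q'$. Thus $D_0\cup\{s,q\}$ dominates $G$, and $s$ and $q$ are nonadjacent.
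\qed

We turn to the size of $\gamma(G)$. By Euler's formula, $G$ has between 4 and 12 vertices of degree less than 6, so $\tau\le60$. If $G$ has no tube, then Lemmas~\ref{L:sizes} and~\ref{L:estimate} give (i).

Suppose that $G$ has a tube $T$, with circumference $\ell$. Its collar has area $\ell^2$, so $\ell=O(\sqrt n)$. Any two disjoint simple closed geodesics on the sphere bound an annulus. The total curvature in this annulus is zero, by the Gauss--Bonnet formula. Every vertex of $U$ has positive curvature, so the annulus misses $U$ and is a flat cylinder. The two geodesics therefore generate the same band in Lemma~\ref{L:tube}. Hence $T$ is the only tube.

Fix a closed geodesic $\Gamma$ in $T$. A shortest path from a point of $\Sigma-U$ to $\Gamma$ cannot pass through $U$, where the angles are less than $2\pi$. So it is straight, and it is perpendicular to $\Gamma$. Consequently, the points whose distance from $\Gamma$ lies in a given interval of length $2r$ are covered by locally isometric images of parts of two $\ell\times2r$ bands, one for each side of $\Gamma$. They have area at most $4r\ell$.

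An embedded flat disc of radius $r$ thus satisfies $\pi r^2\le4r\ell$, so $r<2\ell$. By Lemma~\ref{L:disc}, every vertex $v$ outside $T$ has $d(v)<40\ell$. This gives $n-n(T)=O(\ell^2)$ by~(\ref{E:area}), and $\sigma=O(\ell)$ by Lemma~\ref{L:sizes}. Now Lemma~\ref{L:estimate} yields
\[ \gamma(G)=\delta(T)\,n-\Big(\delta(T)-\frac17\Big)\big(n-n(T)\big)+O(\ell). \]
By Lemma~\ref{L:linear}, $0\le\delta(T)-1/7\le1/(2\ell)$, so the middle term is $O(\ell)$. Since $\ell\le a+b\le2\ell$, this proves (ii).
\qed

\section{Proof of Theorem~\ref{T:density}}\label{S:density}

Label the vertices of $G_\infty$ by pairs $[x,y]$ of integers with the same parity, so that $e_1=[2,0]$ and $e_2=[1,1]$. The vertex $[x,y]$ is in {\em row} $y$ and {\em column} $x$. It dominates the {\em triple} $x-2,x,x+2$ in row $y$, and the {\em pair} $x-1,x+1$ in each of the rows $y\pm1$. The vector $[2a,0]$ has type $(a,0)$, and $[0,2a]$ has type $(a,a)$. The vector $[7,11]=9[1,1]+2[-1,1]$ has type $(9,2)$.

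\begin{lemma}\label{L:upper}
The upper bounds in parts (i), (ii), and (iii) hold.
\end{lemma}

\proof
We have $\lceil N/7\rceil/N\le4/25$ when $N\ge44$, and also when $N$ is 7 or lies in one of the ranges 13--14, 19--21, 25--28, 32--35, 38--42. So Lemma~\ref{L:linear} gives $\delta(a,b)\le4/25$ whenever $3a+2b\ge44$. Table~\ref{t:N} covers all remaining types. Except for the eleven types marked $*$, it gives a number $N$ from the list in Lemma~\ref{L:linear} that lies in one of these ranges.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccccccccccc}
$b\backslash a$&2&3&4&5&6&7&8&9&10&11&12&13&14\\ \hline
0& &$*$&$*$&$*$&$*$&7&$*$&27&20&33&$*$&13&14\\
1&7&$*$&7&13&19&13&19&7&13&14&27&25&\\
2&$*$&13&14&19&20&13&14&$*$&26&7&38&19&\\
3& &$*$&13&7&21&27&13&27&19&19&21&&\\
4& & &20&19&26&19&20&14&32&34&&&\\
5& & & &20&7&26&34&13&25&26&&&\\
6& & & & &$*$&25&26&27&14&&&&\\
7& & & & & &7&38&34&&&&&\\
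8& & & & & & &32&33&&&&&
\end{tabular}
\caption{A choice of $N$ for the types with $3a+2b\le43$}\label{t:N}
\end{table}

Lemma~\ref{L:linear} gives the bound $1/6$ for $(3,0)$, $(6,0)$, and $(3,1)$ with $N=6$, and for $(4,0)$ and $(3,3)$ with $N=12$. The other six marked types are handled by the five periodic sets in Table~\ref{t:patterns}. Each set is given by two period vectors and by the columns of its vertices in the rows of one period.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c|c}
types&$(2,2)$&$(5,0)$&$(8,0)$&$(12,0),(9,2)$&$(6,6)$\\ \hline
periods&$[6,0]$&$[10,0]$&$[16,0]$&$[24,0]$&$[24,0]$\\
 &$[0,4]$&$[5,5]$&$[7,7]$&$[7,11]$&$[0,12]$\\ \hline
row 0&0&0, 4&0, 6&0, 4, 10&0, 14, 20\\
1&$\emptyset$&$\emptyset$&11&15&5, 9\\
2&2&6&2&6, 20&16\\
3&$\emptyset$&1&7, 13&1, 11&1, 11, 21\\
4& &$\emptyset$&$\emptyset$&16&6\\
5& & &3, 9, 15&3, 7, 21&13, 17\\
6& & &$\emptyset$&12, 16&2, 8, 22\\
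7& & & &1&17\\
8& & & &6, 10, 20&6, 12\\
9& & & &15&1, 21\\
10& & & &2, 22&10, 16\\
11& & & & &5\\ \hline
density&$1/6$&$4/25$&$9/56$&$21/132$&$23/144$
\end{tabular}
\caption{Five periodic dominating sets of $G_\infty$}\label{t:patterns}
\end{table}

Each row is covered by its own triples and the pairs from its two neighboring rows. For example, consider row 0 of the fourth set, with columns taken modulo 24. Its triples cover $22,0,2,\ldots,12$. Row $-1$ is row 10 shifted by $-7$, so it contains 15 and 19, whose pairs cover $14,16,18,20$. The other rows are read off in the same way. Both $21/132$ and $23/144$ are less than $4/25$.
\qed

In the lower bounds, $D$ is a periodic dominating set of the cylinder, so all averages are taken over one period.

\begin{lemma}\label{L:rows}
$\delta(a,0)\ge1/6$ for $a\in\{3,4,6\}$, $\delta(5,0)\ge4/25$, and $\delta(8,0)\ge9/56$.
\end{lemma}

\proof
Every row of $Z(a,0)$ is an $a$-cycle. Let $k_y$ be the number of vertices of $D$ in row $y$, and call a row with $k_y=k$ a {\em $k$-row}. The density of $D$ is the average of $k_y/a$. Since row $y$ is dominated,
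\begin{equation}\label{E:row}
3k_y+2(k_{y-1}+k_{y+1})\ge a.
\end{equation}
For $a=4$ this forces $k_{y-1}+k_y+k_{y+1}\ge2$, so the density is at least $1/6$. For $a=5,6,8$ we give each row a charge, and we move charge between neighboring rows so that no row ends up negative.

Let $a=5$, and give a $k$-row the charge $5k-4$. To each neighboring 0-row it sends 1 if $k=1$, sends 3 if $k=2$, and sends 4 if $k\ge3$. By~(\ref{E:row}), a 1-row has at most one neighboring 0-row, so every sender can pay. The neighbors of a 0-row hold at least three vertices of $D$, so it receives at least 4. Hence the average of $k_y$ is at least $4/5$.

Let $a=6$, and give a $k$-row the charge $k-1$. It sends $1/2$ to each neighbor if $k=2$, and 1 to each neighbor if $k\ge3$. A 1-row next to a 0-row sends it $1/2$. It can pay, because by~(\ref{E:row}) its other neighbor has $k\ge2$. A 0-row has a neighbor with $k\ge3$ or two neighbors with $k\ge1$, so it receives at least 1. Hence the average of $k_y$ is at least 1. A dominating set of $Z(3,0)$ lifts to one of $Z(6,0)$ with the same density, which settles $a=3$ as well.

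Let $a=8$. We first show that four consecutive rows cannot have the values $2,0,2,1$, in either direction. If they did, the third row would be partitioned into two triples and one pair. Its two vertices of $D$ would then be in columns $x$ and $x+6$ for some $x$. The second row would be partitioned into four pairs, including $\{x-1,x+1\}$ and $\{x+5,x+7\}$. But every pair that contains $x+3$ meets one of these two.

Now give a $k$-row the charge $7k-9$. By~(\ref{E:row}), the neighbors of a 0-row, a 1-row, and a 2-row hold at least 4, 3, and 1 vertices of $D$, respectively. We use these rules.
\begin{itemize}
\item A row with $k\ge4$ sends 9 to each neighbor, and a 3-row sends 6 to each neighbor.
\item A 2-row sends 2 to each neighboring 1-row. To a neighboring 0-row it sends 3 if its other neighbor is a 1-row, and 5 otherwise.
\item A 1-row sends 3 to a neighboring 0-row.
\end{itemize}
Every row with $k\ge2$ can pay. A 1-row starts with $-2$. If it is next to a 0-row, then it receives at least 6 and sends 3. Otherwise it receives at least 2 and sends nothing. A 0-row starts with $-9$. It has a neighbor with $k\ge4$, or a neighbor with $k=3$ and one with $k\ge1$, or two neighboring 2-rows. In the first two cases it receives at least 9. In the last case it receives 10, because $2,0,2,1$ does not occur. Hence the average of $k_y$ is at least $9/7$.
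\qed

\begin{lemma}\label{L:gaps}
$\delta(2,2)$, $\delta(3,3)$, and $\delta(3,1)$ are at least $1/6$.
\end{lemma}

\proof
View $Z(a,a)$ as $G_\infty$ modulo $[0,2a]$. Each column has $a$ vertices. If $k_x$ counts the vertices of $D$ in column $x$, then
\begin{equation}\label{E:column}
k_{x-2}+2k_{x-1}+k_x+2k_{x+1}+k_{x+2}\ge a.
\end{equation}
List the columns of the vertices of $D$ in nondecreasing order, with repetition, and call the consecutive differences {\em gaps}. We must show that the average gap is at most $6/a$. By~(\ref{E:column}), no gap exceeds 5. If a gap of 5 runs from $x$ to $x+5$, then columns $x+2$ and $x+3$ force $k_x,k_{x+5}\ge2$, so both neighboring gaps are 0.

Let $a=2$. Two consecutive gaps cannot both be at least 3, by~(\ref{E:column}) at the column between them. So any two consecutive gaps have sum at most 6.

Let $a=3$, and call a gap {\em long} if it is at least 3. If a long gap starts at $x$, then $k_{x-2}+2k_{x-1}+k_x\ge3$. So the preceding gap is 0 or 1, or else it is 2 and the gap before that is 0. The same holds on the other side. If a gap of 4 starts at $x$, then $k_x+k_{x+4}\ge3$, so at least one neighboring gap is 0.

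Give a gap $g$ the charge $2-g$. On each side, a long gap takes $3/2$ from a neighboring 0, or $1/2$ from a neighboring 1, or $1/2$ from a 0 just beyond a neighboring 2. Gaps of 3, 4, and 5 receive at least 1, 2, and 3, respectively. A gap of 1 loses at most 1. A gap of 0 cannot lie between two long gaps, by~(\ref{E:column}), so it loses at most $3/2+1/2$. No charge ends up negative, so the average gap is at most 2.

Finally, the linear map with $e_1\mapsto1$ and $e_2\mapsto-3$ identifies $Z(3,1)$ with the graph on $\Z$ in which adjacent integers differ by 1, 3, or 4. Suppose that $0$ and $g\ge7$ are consecutive elements of $D$. Then $g\le9$, since 5 is dominated. The vertex 2 can be dominated only by $-1$ or $-2$, so the preceding gap is at most 2. By symmetry, so is the following gap. Hence any two consecutive gaps have sum at most 12.
\qed

Part (iv) follows from Lemma~\ref{L:linear} and the next lemma. Its proof is a local form of the known fact that $G_\infty$ has only one perfect code up to symmetry~\cite{De}.

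\begin{lemma}\label{L:rigid}
If $7$ does not divide $\ell^2=a^2+ab+b^2$, then $\delta(a,b)\ge1/7+1/(126\ell)$.
\end{lemma}

\proof
Lift $D$ to $G_\infty$, so that it is invariant under $c=ae_1+be_2$. Let $\Lambda_1$ and $\Lambda_2$ be the lattices of vectors $je_1+ke_2$ with $j-2k\equiv0$ and $j+3k\equiv0\pmod7$, respectively. Neither contains $c$. Each has six shortest vectors, and together these are the twelve lattice vectors of length $\sqrt7$.

Call $p\in D$ {\em exact} if every vertex within distance 2 of $p$ is dominated exactly once. Suppose that $p=[0,0]$ is exact. Then no other vertex of $D$ dominates a vertex of $N[p]$. So $[3,1]$ is dominated by exactly one of $[5,1]$ and $[4,2]$, which we call the clockwise and counterclockwise choices. There is a similar choice at each of the six vertices at distance $\sqrt3$ from $p$. A counterclockwise choice at $[3,1]$ and a clockwise choice at the next vertex $[0,2]$ would put $[4,2]$ and $[1,3]$ in $D$, and both dominate $[2,2]$. By rotational symmetry, all six choices therefore agree. Thus the vertices of $D$ at distance $\sqrt7$ from $p$ are obtained from $p$ by adding the six shortest vectors of one lattice $\Lambda_j$. If one of these vertices is also exact, then it has the same $j$.

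Let $L$ be the line through a vertex $p\in D$ in direction $c$. Suppose that every vertex within distance 5 of $L$ is dominated exactly once. Then every vertex of $D$ within distance 3 of $L$ is exact. Let $\Lambda_j$ be the lattice found at $p$, and tile the plane by equilateral triangles of side $\sqrt7$ with corners in $p+\Lambda_j$. The triangles that meet $L$ form a connected set, and their corners are within distance 3 of $L$. By the previous paragraph, all these corners are in $D$. The vertex $p+c$ lies in one of these triangles, within distance $\sqrt{7/3}<\sqrt3$ of a corner. So it is equal or adjacent to that corner. It belongs to $D$ and is dominated only once, so it equals the corner. This gives $c\in\Lambda_j$, a contradiction.

Every point of the plane is within distance 2 of $D$. It follows that every band of height 15 in the cylinder contains a vertex that is dominated more than once. On average such a band has $30\ell/\sqrt3<18\ell$ vertices. Hence seven times the density of $D$ is at least $1+1/(18\ell)$.
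\qed

This completes the proof of Theorem~\ref{T:density}.

\medskip\noindent{\bf Proof of Corollary~\ref{C:main}.}
If $G$ has a tube of circumference less than 100, then the error term in Theorem~\ref{T:main} is $O(1)$, and we apply Theorem~\ref{T:density}. Otherwise Theorem~\ref{T:main} and Lemma~\ref{L:linear} give
\[ i(G)\le\Big(\frac17+\frac1{200}\Big)n+O(\sqrt n)\le\frac{4n}{25}+O(1). \]
For sharpness, take a long sequence of consecutive rows of $Z(5,0)$, and join each of the two end rows to a new vertex. This plane triangulation has maximum degree 6 and a tube of type $(5,0)$, so its domination number is $4n/25+O(1)$.
\qed

\section{Extensions of Theorem~\ref{T:main}}\label{S:extend}

Liu and Pelsmajer~\cite{LP} also considered triangulations of a fixed surface in which a bounded number of vertices have degree other than 6. For each $\epsilon>0$, they found dominating sets of size at most $(1/6+\epsilon)n$ plus a constant. On orientable surfaces, our lemmas give the corresponding asymptotic formula and a smaller coefficient.

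\begin{theorem}\label{T:surface}
Let $G$ be an $n$-vertex triangulation of the orientable surface of genus $g$, with at most $t$ vertices of degree other than $6$, where $t\ge1$. Then
\[ \gamma(G)=\frac n7+\sum_T\Big(\delta(T)-\frac17\Big)\,n(T)+O\big(\sqrt{n(t+g)}\big), \]
where the sum is over all tubes. If $m$ vertices lie in tubes of exceptional type, then
\[ \gamma(G)\le\frac{4n}{25}+\frac m{150}+O(t+g). \]
\end{theorem}

\proof
Euler's formula gives $\tau=6|U|+12g-12=O(t+g)$. Both claims are trivial if $\tau>n$, so assume that $\tau\le n$. The first claim then follows from Lemmas~\ref{L:sizes} and~\ref{L:estimate}.

For the second, call a tube {\em narrow} if its circumference is less than 100, and let $n'$ count the vertices outside narrow tubes. Fix a large constant $S$. The objects of size at most $S$ contribute $O(\tau S)$ to $\sigma$. For an object of size $s>S$, the region assigned to it in the proof of Lemma~\ref{L:sizes} contains at least a constant times $s^2$ vertices. None of these is in a narrow tube. Indeed, collars are disjoint from tubes. Also, a closed geodesic of length less than 100 that met the inner half of a large chosen disc would lie entirely in that flat disc, which is impossible. Hence these objects contribute $O(n'/S)$ to $\sigma$.

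Choose $S$ so that the error term in Lemma~\ref{L:estimate} is at most $n'/100+O(\tau)$. In the main term, each of the $n'$ vertices has coefficient at most $1/7+1/200$, and $1/7+1/200+1/100<4/25$. By Theorem~\ref{T:density}, a vertex in a narrow tube has coefficient at most $4/25$, unless the tube is exceptional. In that case its coefficient is at most $1/6=4/25+1/150$.
\qed

Three problems remain. First, we have not proved Conjecture~\ref{conj}. Theorem~\ref{T:surface} gives the bound $n/4$ only when $t$ is at most a small constant times $n$. Second, we have not found the best additive constant in the bound $n/6+O(1)$. For large $n$, Theorems~\ref{T:main} and~\ref{T:density} reduce this to the six types in Theorem~\ref{T:density}(i), where it becomes a question about the ways to close off the ends of the tube. Third, we do not have a formula for every $\delta(a,b)$. The sets in Table~\ref{t:patterns} show that the bound in Lemma~\ref{L:linear} is not always exact.

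\end{document}
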